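\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\vp}{\varphi}
\newcommand{\De}{\Delta}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\renewcommand{\SS}{\mathbb{S}}
\newcommand{\pd}{\partial}
\newcommand{\bla}{\bar\lambda}
\DeclareMathOperator{\Div}{div}
\renewcommand\leq\leqslant
\renewcommand\geq\geqslant

\begin{document}

\title[Exact nodal sets in each conformal class]{Exact nodal sets with prescribed eigenvalue in each conformal class}
\author{Claude}
\date{Autonomous unpublished manuscript}

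\begin{abstract}
We show that every separating hypersurface of a closed Riemannian manifold of dimension $d\geq3$ is exactly the nodal set of the first nontrivial eigenfunction of a conformal metric with the same volume. This removes the deformation needed in a theorem of Enciso, Peralta-Salas and Steinerberger. Moreover, the normalized eigenvalue can be given any positive value below that of the round sphere. More generally, we characterize the nodal sets of the $k^{\mathrm{th}}$ eigenfunction in a conformal class, singular ones included, and realize each of them with any normalized eigenvalue in $(0,d(k|\SS^d|)^{2/d})$. The constant is optimal for every $k$ and in every conformal class.
\end{abstract}
\maketitle

\section{Introduction}
\label{S.intro}

Let $(M,g_0)$ be a closed connected Riemannian manifold of dimension $d\geq3$, and let $[g_0]$ be the set of smooth metrics conformal to $g_0$. Given a metric $g$, we write
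\[
\De_g u_k=-\la_k(g)\,u_k\,,\qquad 0=\la_0(g)<\la_1(g)\leq\la_2(g)\leq\cdots
\]
for its eigenfunctions and eigenvalues, and $\bla_k(g):=\la_k(g)\,|M|_g^{2/d}$ for the eigenvalues normalized by the volume. By Courant's theorem, the complement of the {\em nodal set} $u_k^{-1}(0)$ has at most $k+1$ connected components, called {\em nodal domains}.

Fixing the conformal class restricts the eigenvalues. Let $\om_d$ be the volume of the unit sphere $\SS^d$ and let
\[
K_d:=d\,\om_d^{2/d}
\]
be its normalized first eigenvalue. The supremum of $\bla_k$ over $[g_0]$ is at most $Ck^{2/d}$ by Korevaar's theorem~\cite{Ko}, and it is at least $K_dk^{2/d}$ by a result of Colbois and El Soufi~\cite{CE}. For $k=1$ it equals $K_d$ in the class of the round sphere~\cite{EI}, and it is strictly larger in every other class~\cite{Pe}.

It is natural to ask whether the conformal class also restricts the nodal sets. For unconstrained metrics, Enciso and Peralta-Salas~\cite{EP} proved that any connected separating hypersurface $\Si$ is the nodal set of a first eigenfunction. There are related results on surfaces~\cite{Kom,Li,Kr}, and Agrachev, Da Ponte, Lerario and Testa~\cite{ADLT} have recently shown that small deformations of a generic eigenfunction are eigenfunctions of nearby metrics. These constructions do not keep the conformal class fixed. Within $[g_0]$, the best result known to us is that of Enciso, Peralta-Salas and Steinerberger~\cite{EPS}. It gives a metric whose first nodal set is $\Phi(\Si)$, where $\Phi$ is a diffeomorphism that is $C^0$-close to the identity. One cannot get rid of $\Phi$ by pulling back the metric, as is done in~\cite{EP}, since this changes the conformal class. The metrics in~\cite{EPS} are dumbbells, and their first eigenvalue is very small.

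We will show that no deformation is needed, and that the eigenvalue can be prescribed at the same time. All hypersurfaces in this paper are smooth, closed and nonempty.

\begin{theorem}\label{T.first}
Let $\Si\subset M$ be a connected separating hypersurface and let $0<\la<K_d$. Then there is a metric $g\in[g_0]$, with the same volume as $g_0$, such that $\la_1(g)$ is simple, $\bla_1(g)=\la$ and $u_1^{-1}(0)=\Si$.
\end{theorem}

This is a special case of a result for all eigenfunctions and all nodal sets, smooth or not. Let us call a set $Z\subset M$ {\em admissible} if it is the zero set of a smooth function $v$ that changes sign and satisfies
\begin{equation}\label{adm}
\De_{g_0}v=qv\qquad\text{for some } q\in C^\infty(M)\,.
\end{equation}
We denote by $\nu(Z)$ the number of components of $M\backslash Z$. It is at least $2$, and it is finite by Courant's theorem for $-\De_{g_0}+q$. We will check in Section~\ref{S.proof} that the following sets are admissible:
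\begin{itemize}
\item The nodal set of any nonconstant eigenfunction of any metric in $[g_0]$.
\item Any {\em dividing} hypersurface, that is, a possibly disconnected hypersurface $\Si$ whose complement is the disjoint union of two open sets $M_\pm$ with $\pd M_+=\pd M_-=\Si$.
\end{itemize}
A connected separating hypersurface is dividing and has $\nu=2$, so Theorem~\ref{T.first} follows from our main theorem:

\begin{theorem}\label{T.main}
Let $k\geq1$ and $0<\la<K_dk^{2/d}$. For a set $Z\subset M$, the following are equivalent:
\begin{enumerate}
\item $Z$ is admissible and $\nu(Z)\leq k+1$.
\item $Z$ is the nodal set of an eigenfunction with eigenvalue $\la_k(g)$, for some $g\in[g_0]$.
\item There is a metric $g\in[g_0]$, with the same volume as $g_0$, such that $\la_k(g)$ is simple, $\bla_k(g)=\la$ and $u_k^{-1}(0)=Z$.
\end{enumerate}
\end{theorem}

For instance, if an eigenfunction of $g_0$ of arbitrarily high energy has two nodal domains, then its nodal set is also that of the first eigenfunction of a conformal metric, whatever its singularities.

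The proof does not construct the conformal factor directly. We build instead a Schr\"odinger operator $-\De_{g_0}+q$ of Morse index $k$ whose kernel is spanned by a function with zero set $Z$. The conformal factor is then obtained by solving an equation of Yamabe type, and this step does not move the zero set. The negative directions are produced by $k$ small bubbles centered on $Z$, whose size controls the eigenvalue. All other negative directions are removed by multiplying the null function by a large weight.

Several ingredients come from earlier work. The equation for the conformal factor is solved as in the negative case of the Yamabe problem~\cite{Tr}. The conformal invariance of nodal sets of null eigenfunctions was exploited, for conformally covariant operators, in~\cite{CGJP}. Attaching $k$ spheres is the idea behind the lower bound in~\cite{CE}. The use of degenerating weights to reduce a spectral problem to a simpler one goes back to Colin de Verdi\`ere~\cite{CdV}, and is also the basis of~\cite{EP,EPS}.

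Our second result is that the range of eigenvalues in Theorem~\ref{T.main} is optimal. This holds in every conformal class, including those where $\bla_k$ takes larger values.

\begin{theorem}\label{T.sharp}
Let $k\geq1$, let $\la>K_dk^{2/d}$ and let $z_1,\dots,z_k$ be distinct points of $M$. For all small enough $r$, the union $\Si_r$ of the $g_0$-geodesic spheres of radius $r$ centered at these points is a dividing hypersurface with $\nu(\Si_r)=k+1$, but it is not the nodal set of a $k^{\mathrm{th}}$ eigenfunction of any metric $g\in[g_0]$ with $\bla_k(g)\geq\la$.
\end{theorem}

Thus the only value for which we do not decide whether Theorem~\ref{T.main} holds is the endpoint $\la=K_dk^{2/d}$. For the first eigenfunction on the sphere this value can be handled too, and the description is complete:

\begin{corollary}\label{C.sphere}
Let $g_0$ be the round metric on $\SS^d$. There is a metric $g\in[g_0]$ with $\bla_1(g)=\la$ and a first eigenfunction with nodal set $Z$ if and only if either $Z$ is admissible, $\nu(Z)=2$ and $0<\la<K_d$, or $Z$ is a round hypersphere and $\la=K_d$.
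\end{corollary}

The assumption $d\geq3$ is essential to our method, and we make no claims about surfaces. Theorem~\ref{T.main} is proved in Section~\ref{S.proof}, using auxiliary results whose proofs occupy Sections~\ref{S.yamabe}--\ref{S.Y}. Theorem~\ref{T.sharp} and Corollary~\ref{C.sphere} are proved in Section~\ref{S.sharp}.

\section{Proof of the main theorem}
\label{S.proof}

The proof has five steps. In Step~1 we reduce the problem to the construction of a potential. In Step~2 we choose $k$ points of $Z$, and in Step~3 we place a bubble at each of them. In Step~4 we introduce a family of weights that fixes the Morse index, and in Step~5 we select the member of this family that gives the desired eigenvalue.

Unless otherwise indicated, gradients, Laplacians, integrals and the $L^r$ norms $\|\cdot\|_r$ are those of $g_0$. We set $p:=2d/(d-2)$.

\subsubsection*{Step 1: From potentials to conformal metrics}

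Given $q\in C^\infty(M)$, let $\mu_0(q)\leq\mu_1(q)\leq\cdots$ be the eigenvalues of $-\De+q$, and consider the quadratic form
\[
Q_q(\psi):=\int_M\big(|\nabla\psi|^2+q\psi^2\big)\,,\qquad \psi\in H^1(M)\,.
\]
For an open set $U\subset M$ we define
\[
Y(q;U):=\sup\big\{-Q_q(\psi):\psi\in H^1_0(U),\ \|\psi\|_p\leq1\big\}\,,\qquad Y(q):=Y(q;M)\,.
\]
H\"older's inequality gives $0\leq Y(q;U)\leq\|q\|_{d/2}$ and
\begin{equation}\label{Ycont}
|Y(q)-Y(q')|\leq\|q-q'\|_{d/2}\,.
\end{equation}

Suppose that a smooth function $\vp>0$ and a constant $\La$ satisfy
\begin{equation}\label{yamabe}
-\De\vp+q\vp=-\La\vp^{p-1}\,.
\end{equation}
The metric $g:=\vp^{p-2}g_0$ has $dV_g=\vp^p\,dV_{g_0}$ and $\De_gf=\vp^{-p}\Div(\vp^2\nabla f)$. Hence
\begin{align}
(-\De+q)(\vp f)&=\vp^{p-1}(-\De_g-\La)f\,,\label{conj}\\
Q_q(\vp f)&=\int_M\big(|df|_g^2-\La f^2\big)\,dV_g\,.\label{forms}
\end{align}
If $g\in[g_0]$ and $\La$ are given, we can use~\eqref{yamabe} to define $q$. Then~\eqref{conj} shows that the nodal set of any nonconstant eigenfunction of $g$ is admissible. Together with Courant's theorem, this proves the implication (2)$\Rightarrow$(1) in Theorem~\ref{T.main}. As (3)$\Rightarrow$(2) is obvious, it remains to prove (1)$\Rightarrow$(3). For this we will prescribe $q$ and solve for $\vp$, by means of the following result, which is proved in Section~\ref{S.yamabe}.

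\begin{proposition}\label{P.yamabe}
Let $k\geq1$ and suppose that $\mu_{k-1}(q)<0=\mu_k(q)<\mu_{k+1}(q)$. Let $v$ span the kernel of $-\De+q$. Then there is a metric $g\in[g_0]$ such that $\la_k(g)$ is simple, $\bla_k(g)=Y(q)$ and $u_k^{-1}(0)=v^{-1}(0)$.
\end{proposition}

Let us also check that a dividing hypersurface $\Si$ is admissible. Take a smooth function $\rho$ on $M$ that has sign $\pm$ on $M_\pm$ and coincides near $\Si$ with the signed distance to $\Si$. The function
\[
v:=\rho\,\exp\big(-\tfrac12\rho\,\De\rho\big)
\]
has $\Si$ as its zero set. On $\Si$ we have $|\nabla v|=1$ and $\De v=\De\rho-|\nabla\rho|^2\De\rho=0$, so the quotient $q:=\De v/v$ extends smoothly to $M$.

\subsubsection*{Step 2: Connecting the nodal domains}

From now on $Z$ is an admissible set with $\nu:=\nu(Z)\leq k+1$, and $v,q$ are as in~\eqref{adm}. Let $D_1,\dots,D_\nu$ be the components of $M\backslash Z$. A point $z\in Z$ is {\em regular} if $\nabla v(z)\neq0$. Such a point is adjacent to exactly two of the domains $D_i$, one where $v>0$ and one where $v<0$, and we regard it as an edge joining them. The next lemma is proved in Section~\ref{S.graph}.

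\begin{lemma}\label{L.graph}
The set $Z$ has measure zero, and there are distinct regular points $z_1,\dots,z_k\in Z$ such that the graph with vertices $D_1,\dots,D_\nu$ and edges $z_1,\dots,z_k$ is connected.
\end{lemma}

We fix these points, and denote by $D_{i_+(j)}$ and $D_{i_-(j)}$ the positive and the negative domain adjacent to $z_j$.

\subsubsection*{Step 3: Inserting the bubbles}

We now modify $v$ near the points $z_j$, without changing its zero set. The model is the first spherical harmonic on $\SS^d$, and the details are given in Section~\ref{S.bubbles}.

\begin{proposition}\label{P.bubbles}
After multiplying $v$ by a smooth positive function, and changing the smooth potential $q$ so that~\eqref{adm} still holds, one can find concentric coordinate balls $B_j^0\subset B_j^1$ centered at $z_j$, for $1\leq j\leq k$, with the following properties. Here $U^0:=\bigcup_jB_j^0$ and $U^1:=\bigcup_jB_j^1$.
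\begin{enumerate}
\item[(i)] The closures of the balls $B_j^1$ are disjoint and contain only regular points of $Z$. The set $Z$ cuts $B^1_j$ into two half-balls, contained in $D_{i_\pm(j)}$. Each set $D_i\backslash\overline{U^1}$ is nonempty and connected.
\item[(ii)] Let $L_j(\psi):=\int_{Z\cap B_j^1}|\nabla v|\,\psi\,dS$. There are constants $\ka_j>0$ such that
\[
Q_q(\psi)+2\ka_jL_j(\psi)^2>0\qquad\text{for all nonzero }\psi\in H^1_0(B_j^1)\,.
\]
\item[(iii)] The form $Q_q$ takes negative values on each space $H^1_0(B_j^0)$, and
\[
Y(q;U^0)<\la<Y(q;U^1)\,.
\]
\end{enumerate}
\end{proposition}

In the rest of this section and in Sections~\ref{S.index} and~\ref{S.Y}, $v$ and $q$ denote the modified functions, and $Q:=Q_q$.

\subsubsection*{Step 4: A family of weights}

So far we know nothing about the Morse index of $Q$ on the whole manifold. To control it we use the following version of the classical ground state substitution.

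\begin{lemma}\label{L.weight}
Let $\be\geq0$ be a smooth function on $M$ and set $a_\be:=(1+\be v^2)^{1/2}$. Then $v_\be:=a_\be v$ satisfies $\De v_\be=q_\be v_\be$ with the smooth potential
\begin{equation}\label{qbeta}
q_\be:=q+\frac{\De a_\be}{a_\be}+\frac{2\be|\nabla v|^2+v\,\nabla\be\cdot\nabla v}{a_\be^2}\,.
\end{equation}
Furthermore, for all $\psi\in H^1(M)$,
\begin{equation}\label{penal}
Q_{q_\be}(a_\be\psi)=Q(\psi)+P_\be(\psi)\,,\qquad P_\be(\psi):=\int_M\be\,|v\nabla\psi-\psi\nabla v|^2\,.
\end{equation}
\end{lemma}

\begin{proof}
Write $a:=a_\be$. The first claim follows from $\De(av)=a\De v+v\De a+2\nabla a\cdot\nabla v$ and
\[
2a\,\nabla a\cdot\nabla v=v\,\big(2\be|\nabla v|^2+v\,\nabla\be\cdot\nabla v\big)\,.
\]
For the second, we use that $\int|\nabla(a\psi)|^2=\int(a^2|\nabla\psi|^2-a\,\De a\,\psi^2)$ and $\De v=qv$ to get
\begin{align*}
Q_{q_\be}(a\psi)-Q(\psi)&=\int_M\Big[\be v^2|\nabla\psi|^2+\big(\be qv^2+2\be|\nabla v|^2+v\,\nabla\be\cdot\nabla v\big)\psi^2\Big]\\
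&=\int_M\Big[\be v^2|\nabla\psi|^2+\be|\nabla v|^2\psi^2+\psi^2\Div(\be v\nabla v)\Big]\,.
\end{align*}
Integrating the last term by parts completes the square.
\end{proof}

Note that $v_\be$ has zero set $Z$ for every $\be$, and that $P_\be$ is a bounded nonnegative quadratic form on $H^1(M)$ which depends linearly on $\be$. Let us fix smooth functions $\be_0,\be_1\geq0$ whose zero sets are precisely $\overline{U^0}$ and $\overline{U^1}$, respectively. The following two lemmas are proved in Sections~\ref{S.index} and~\ref{S.Y}.

\begin{lemma}\label{L.index}
There is some $t>0$ such that $Q+tP_{\be_1}$ is not negative semidefinite on any subspace of $H^1(M)$ of dimension $k+2$.
\end{lemma}

With this value of $t$, we set
\[
\be(s):=t\be_1+s\be_0\,,\qquad s\geq0\,.
\]

\begin{lemma}\label{L.Y}
The function $s\mapsto Y(q_{\be(s)})$ is continuous on $[0,\infty)$, and
\[
Y(q_{\be(0)})\geq Y(q;U^1)\,,\qquad\limsup_{s\to\infty}Y(q_{\be(s)})\leq Y(q;U^0)\,.
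\]
\end{lemma}

\subsubsection*{Step 5: Choice of the metric}

By Lemma~\ref{L.Y} and Proposition~\ref{P.bubbles}(iii), there is some $s>0$ such that the weight $\be:=\be(s)$ satisfies $Y(q_\be)=\la$.

Since $P_\be\geq tP_{\be_1}$ and multiplication by $a_\be$ is an isomorphism of $H^1(M)$, Eq.~\eqref{penal} and Lemma~\ref{L.index} imply that $\mu_{k+1}(q_\be)>0$. On the other hand, $\be$ vanishes on $U^0$, so $q_\be=q$ there. By Proposition~\ref{P.bubbles}(iii), $Q_{q_\be}$ is then negative on $k$ functions with disjoint supports, and therefore $\mu_{k-1}(q_\be)<0$. As $v_\be$ lies in the kernel of $-\De+q_\be$, we conclude that
\[
\mu_{k-1}(q_\be)<0=\mu_k(q_\be)<\mu_{k+1}(q_\be)\,.
\]
Proposition~\ref{P.yamabe} now yields a metric $g\in[g_0]$ for which $\la_k(g)$ is simple, $\bla_k(g)=\la$ and $u_k^{-1}(0)=v_\be^{-1}(0)=Z$. Multiplying $g$ by a constant does not affect these properties, so we can give it the volume of $g_0$. This proves Theorem~\ref{T.main}.

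\section{Proof of Proposition~\ref{P.yamabe}}
\label{S.yamabe}

Since $\mu_0(q)<0$, we have $\La:=Y(q)>0$. The set $\{\psi\in H^1(M):\|\psi\|_p\leq1\}$ is weakly closed, and on this set $Q_q$ is coercive and weakly lower semicontinuous. Hence $Q_q$ attains its minimum $-\La$ there at some function $\vp$. Replacing $\vp$ by $|\vp|$, we can assume that $\vp\geq0$. Because the minimum is negative, homogeneity forces $\|\vp\|_p=1$, and so $\vp$ is a weak solution of~\eqref{yamabe}.

The right hand side of~\eqref{yamabe} is nonpositive, so $-\De\vp\leq\|q\|_\infty\vp$ in the weak sense. The local estimate for subsolutions~\cite[Theorem~8.17]{GT} shows that $\vp$ is bounded, and elliptic regularity then gives $\vp\in C^2(M)$. As $\vp$ is a nontrivial nonnegative solution of a linear equation with bounded potential $q+\La\vp^{p-2}$, it is positive by the strong maximum principle. It is therefore smooth.

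The metric $g:=\vp^{p-2}g_0$ has unit volume. By~\eqref{forms}, the number of its eigenvalues below $\La$ equals the Morse index of $Q_q$, which is $k$. By~\eqref{conj}, $\La$ is an eigenvalue of $g$ whose eigenspace is spanned by $v/\vp$. Thus $\la_k(g)=\La$ is simple and $u_k$ has the same zero set as $v$.

\section{Proof of Lemma~\ref{L.graph}}
\label{S.graph}

It is well known that the closed set $S:=\{v=0,\ \nabla v=0\}$ has Hausdorff dimension at most $d-2$ (see~\cite{HS}). We recall the reason. By Aronszajn's theorem~\cite{Ar}, $v$ vanishes to a finite order $m\geq2$ at each point $z\in S$. In normal coordinates at $z$, the Taylor polynomial of $v$ of degree $m$ is harmonic. Some derivative $\pd^\alpha$ of order $m-2$ of this polynomial is a nonzero harmonic quadratic form, which must have rank at least $2$. Near $z$, the zeros of $v$ of order $m$ lie in the set $\{\nabla\pd^\alpha v=0\}$, and hence in a submanifold of codimension $2$. So $S$ is covered by countably many such submanifolds.

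Consequently $M\backslash S$ is connected. Since $Z\backslash S$ is an embedded submanifold of codimension $1$, it also follows that $Z$ has measure zero.

Consider the graph whose vertices are the domains $D_i$ and whose edges are all the regular points of $Z$. Suppose that its vertices can be split into two nonempty classes with no edges between them. Assign each point of $M\backslash S$ to the class of the domain that contains it, or of the two domains adjacent to it. This partitions $M\backslash S$ into two nonempty open sets, which is impossible. The graph is therefore connected, and it has a spanning tree with $\nu-1\leq k$ edges. We take these points and add any $k-\nu+1$ further regular points.

\section{Proof of Proposition~\ref{P.bubbles}}
\label{S.bubbles}

We start with the Euclidean model. On $\RR^d$, the functions
\[
V(x):=\frac{x_d}{(1+|x|^2)^{d/2}}\,,\qquad W(x):=-\frac{d(d+2)}{(1+|x|^2)^2}
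\]
satisfy $\De V=WV$. Let $\BB_R$ be the ball of radius $R$ centered at the origin. For $\psi\in H^1_0(\BB_R)$, set
\[
Q_*(\psi):=\int_{\RR^d}\big(|\nabla\psi|^2+W\psi^2\big)\,dx\,,\qquad L_*(\psi):=\int_{\{x_d=0\}}|\nabla V|\,\psi\,dS\,,
\]
and let $Y_*(R)$ be the supremum of $-Q_*(\psi)$ over such functions with $\|\psi\|_{L^p(\RR^d)}\leq1$.

\begin{lemma}\label{L.model}
For each $R$ there is a constant $C>0$ such that
\begin{equation}\label{coercive}
Q_*(\psi)+C\,L_*(\psi)^2\geq C^{-1}\|\nabla\psi\|_{L^2(\RR^d)}^2\qquad\text{for all }\psi\in H^1_0(\BB_R)\,.
\end{equation}
Moreover, $Y_*(R)>0$ for $R>1$, and
\[
\lim_{R\searrow1}Y_*(R)=0\,,\qquad\liminf_{R\to\infty}Y_*(R)\geq K_d\,.
\]
\end{lemma}

\begin{proof}
Let $\vp_*:=(2/(1+|x|^2))^{(d-2)/2}$, so that $\vp_*^{p-2}dx^2$ is the round metric in stereographic coordinates. Since $-\De\vp_*=\frac{d(d-2)}4\vp_*^{p-1}$ and $W=-\frac{d(d+2)}4\vp_*^{p-2}$, Eq.~\eqref{yamabe} holds with $q=W$ and $\La=d$. Writing $\psi=\vp_*f$, we obtain as in~\eqref{forms} that
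\[
Q_*(\psi)=E(f):=\int_{\SS^d}\big(|df|^2-d\,f^2\big)\,,\qquad\|\psi\|_{L^p(\RR^d)}=\|f\|_{L^p(\SS^d)}\,.
\]
The hyperplane $\{x_d=0\}$ corresponds to an equator $\Gamma$ through the point at infinity. On this hyperplane $|\nabla V|\,\vp_*$ is a constant multiple of $(1+|x|^2)^{1-d}$, so $L_*(\psi)$ is a positive constant times $\int_\Gamma f$.

We claim that $Q_*(\psi)>0$ if $\psi\in H^1_0(\BB_R)$ is nonzero and $L_*(\psi)=0$. Let $f_0$ be the average of $f$ over the rotations that fix the two poles of $\Gamma$, and let $f_1:=f-f_0$. Then $E(f)=E(f_0)+E(f_1)$. The function $f_1$ has mean zero and $\la_1(\SS^d)=d$, so $E(f_1)\geq0$, with equality only if $f_1$ is the restriction of a linear function. The function $f_0$ has zero trace on $\Gamma$, and the first Dirichlet eigenvalue of a hemisphere is $d$. Hence $E(f_0)\geq0$, with equality only if $f_0$ is linear on each of the two hemispheres bounded by $\Gamma$. Thus $E(f)\geq0$, and if $E(f)=0$ then $f$ is linear on each hemisphere. In that case $f=0$, because $f$ vanishes near the point at infinity, which lies on $\Gamma$. This proves the claim.

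If~\eqref{coercive} failed, there would be functions $\psi_n\in H^1_0(\BB_R)$ with $\|\nabla\psi_n\|_{L^2}=1$ and $Q_*(\psi_n)+nL_*(\psi_n)^2<1/n$. A subsequence would converge weakly in $H^1_0(\BB_R)$, and strongly in $L^2$, to a function $\psi$ with $L_*(\psi)=0$, $Q_*(\psi)\leq0$ and $\int W\psi^2\leq-1$. This contradicts the claim.

Let $\tau(R)$ be the first Dirichlet eigenvalue of the spherical cap corresponding to $\BB_R$. It is continuous and strictly decreasing in $R$, and $\tau(1)=d$. For $R>1$, H\"older's inequality therefore gives
\[
0<Y_*(R)\leq(d-\tau(R))\,\om_d^{2/d}\,,
\]
and the upper bound tends to zero as $R\searrow1$. Finally, the constant function $1$ can be approximated in $H^1(\SS^d)$, and hence in $L^p(\SS^d)$, by functions that vanish near the point at infinity. Since $-E(1)/\|1\|_{L^p(\SS^d)}^2=K_d$, the last assertion follows.
\end{proof}

As $0<\la<K_dk^{2/d}$, the lemma allows us to fix radii $1<R_0<R_1$ with
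\begin{equation}\label{radii}
0<k^{2/d}\,Y_*(R_0)<\la<k^{2/d}\,Y_*(R_1)\,.
\end{equation}
Take a radial function $H\in C_c^\infty(\BB_{2R_1})$ that equals $-\frac d2\log(1+|x|^2)$ on $\BB_{R_1}$. Then $\pd_dH/x_d$ is smooth on $\RR^d$, and $x_de^H=V$ on $\BB_{R_1}$.

Near $z_j$ the set $Z$ is a smooth hypersurface. We use Fermi coordinates $x=(y,x_d)$ centered at $z_j$, where $x_d$ is the signed distance to $Z$, positive where $v>0$. In these coordinates
\[
g_0=dx_d^2+\gamma_{lm}(x)\,dy^l\,dy^m\,,\qquad\gamma_{lm}(0)=\de_{lm}\,,\qquad v=x_d\,b(x)\,,
\]
with $b$ smooth and positive. For small $\ep>0$, let $h_\ep$ be the smooth function on $M$ that equals $H(x/\ep)$ in each of these $k$ charts and vanishes elsewhere. We define
\[
v^\ep:=e^{h_\ep}v\,,\qquad B_j^0:=\{|x|<\ep R_0\}\,,\qquad B_j^1:=\{|x|<\ep R_1\}\,.
\]
Then $\De v^\ep=q^\ep v^\ep$, where $q^\ep=q$ outside the charts and
\[
q^\ep=q+\De h_\ep+|\nabla h_\ep|^2+2\nabla h_\ep\cdot\nabla\log b+\frac{2\,\pd_dh_\ep}{x_d}
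\]
inside them. This potential is smooth. We will show that $v^\ep$ and $q^\ep$ have the required properties if $\ep$ is small enough.

Property (i) is clear except for the connectedness of $D_i\backslash\overline{U^1}$. This holds because a path in $D_i$ that meets $\overline{B_j^1}$ can be rerouted through one of the connected half-shells $\{\ep R_1<|x|<2\ep R_1,\ \pm x_d>0\}$.

To prove (ii) and (iii), we rescale. As $\ep\to0$, the coefficients of $g_0$ at the point $\ep x$ converge to the Euclidean ones in $C^1(\BB_{R_1})$. Therefore, uniformly for $x\in\BB_{R_1}$,
\[
\ep^2q^\ep(\ep x)\to\De_{\RR^d}H+|\nabla H|^2+\frac{2\,\pd_dH}{x_d}=\frac{\De_{\RR^d}V}{V}=W(x)\,.
\]
On $\{x_d=0\}\cap\BB_{R_1}$ we also have $|\nabla v^\ep|(\ep x)=b(\ep x)\,e^{H(x)}\to b(0)\,|\nabla V(x)|$ uniformly. Given $\psi\in H^1_0(B_j^1)$, set $\hat\psi(x):=\ep^{(d-2)/2}\psi(\ep x)\in H^1_0(\BB_{R_1})$. By the Poincar\'e and trace inequalities in $\BB_{R_1}$,
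\begin{align}
\|\psi\|_p&=(1+o(1))\,\|\hat\psi\|_{L^p(\RR^d)}\,,\label{resc1}\\
Q_{q^\ep}(\psi)&=Q_*(\hat\psi)+o(1)\,\|\nabla\hat\psi\|_{L^2(\RR^d)}^2\,,\label{resc2}\\
\ep^{-d/2}\,b(0)^{-1}L_j(\psi)&=L_*(\hat\psi)+o(1)\,\|\nabla\hat\psi\|_{L^2(\RR^d)}\,.\label{resc3}
\end{align}
Here $L_j$ is defined using $v^\ep$, and the terms $o(1)$ tend to zero with $\ep$ uniformly in $\psi$. For small $\ep$, Eqs.~\eqref{coercive}, \eqref{resc2} and~\eqref{resc3} give (ii) with $2\ka_j:=C\ep^{-d}b(0)^{-2}$.

If $\|\psi\|_p\leq1$ and $Q_{q^\ep}(\psi)\leq0$, then $\|\nabla\hat\psi\|_{L^2}$ is bounded independently of $\ep$, by~\eqref{resc1} and~\eqref{resc2}. Using these two equations again, we find that
\[
\lim_{\ep\searrow0}Y(q^\ep;B_j^l)=Y_*(R_l)\,,\qquad l=0,1\,.
\]
In particular, $Q_{q^\ep}$ takes negative values on $H^1_0(B_j^0)$ for small $\ep$. The balls are disjoint and $d/2$ is the conjugate exponent of $p/2$, so
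\[
Y(q^\ep;U^l)=\max\Big\{\sum_{j=1}^k\alpha_j^2\,Y(q^\ep;B_j^l):\sum_{j=1}^k|\alpha_j|^p\leq1\Big\}=\Big(\sum_{j=1}^kY(q^\ep;B_j^l)^{d/2}\Big)^{2/d}.
\]
This tends to $k^{2/d}Y_*(R_l)$, and (iii) follows from~\eqref{radii}.

\section{Proof of Lemma~\ref{L.index}}
\label{S.index}

Suppose that the lemma is false. Then for each positive integer $n$ there is a subspace of dimension $k+2$ on which $Q+nP_{\be_1}\leq0$. Any function $\psi$ in this subspace with $\|\psi\|_2=1$ satisfies
\[
\|\nabla\psi\|_2^2+nP_{\be_1}(\psi)\leq\|q\|_\infty\,.
\]
Choose an $L^2$-orthonormal basis of each of these subspaces. Along a subsequence, the basis elements converge weakly in $H^1(M)$ and strongly in $L^2(M)$, so their limits span a space $X$ of dimension $k+2$. The forms $Q$ and $P_{\be_1}$ are weakly lower semicontinuous, whence
\begin{equation}\label{limitspace}
Q(\psi)\leq0\quad\text{and}\quad P_{\be_1}(\psi)=0\qquad\text{for all }\psi\in X\,.
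\end{equation}

Let $v_i$ be the Lipschitz function that equals $v$ in $D_i$ and vanishes elsewhere, and take $\psi\in X$. Since $P_{\be_1}(\psi)=0$, the gradient of $\psi/v$ vanishes in the connected open set $D_i\backslash\overline{U^1}$, so $\psi=c_iv$ there for some constant $c_i$. As $Z$ has measure zero, $\psi-\sum_ic_iv_i$ vanishes almost everywhere outside $U^1$. Therefore
\[
\psi=\sum_{i=1}^\nu c_iv_i+\sum_{j=1}^k\psi_j\,,\qquad\psi_j\in H^1_0(B_j^1)\,,
\]
where $c_i$ and $\psi_j$ depend linearly on $\psi$.

Let us compute $Q(\psi)$, denoting by $Q(\cdot,\cdot)$ the associated bilinear form. The gradient of $v_i$ is almost everywhere $\nabla v$ in $D_i$ and zero elsewhere. Hence $Q(v_i,v_{i'})=0$ for $i\neq i'$, and $Q(v_i,v_i)=Q(v,v_i)=0$ by~\eqref{adm}. On the flat face of the half-ball $B_j^1\cap\{\pm v>0\}$, the outer normal derivative of $v$ is $\mp|\nabla v|$. Green's formula in these half-balls thus gives
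\[
Q(v_{i_\pm(j)},\psi_j)=\mp L_j(\psi_j)\,,
\]
while $Q(v_i,\psi_j)=0$ for all other $i$. It follows that
\begin{equation}\label{Qlimit}
Q(\psi)=\sum_{j=1}^k\Big[Q(\psi_j)+2\big(c_{i_-(j)}-c_{i_+(j)}\big)L_j(\psi_j)\Big]\,.
\end{equation}

The $k$ linear conditions
\begin{equation}\label{conditions}
c_{i_-(j)}-c_{i_+(j)}=\ka_jL_j(\psi_j)\,,\qquad1\leq j\leq k\,,
\end{equation}
define a subspace $X'\subset X$ of dimension at least $2$. For $\psi\in X'$, Eqs.~\eqref{limitspace} and~\eqref{Qlimit} yield
\[
\sum_{j=1}^k\big[Q(\psi_j)+2\ka_jL_j(\psi_j)^2\big]\leq0\,,
\]
so all the functions $\psi_j$ vanish by Proposition~\ref{P.bubbles}(ii). Then~\eqref{conditions} says that $c_{i_-(j)}=c_{i_+(j)}$ for every $j$. The graph in Lemma~\ref{L.graph} is connected, so all the constants $c_i$ are equal and $\psi$ is a multiple of $v$. This contradicts $\dim X'\geq2$.

\section{Proof of Lemma~\ref{L.Y}}
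\label{S.Y}

By~\eqref{qbeta}, the potential $q_{\be(s)}$ depends continuously on $s$ in the uniform norm, so the continuity follows from~\eqref{Ycont}. The weight $\be(0)=t\be_1$ vanishes on $U^1$. Hence $q_{\be(0)}=q$ there, and $Y(q_{\be(0)})\geq Y(q;U^1)$.

Now let $s_n\to\infty$ be any sequence, and write $a_n:=a_{\be(s_n)}$. By~\eqref{penal} and the definition of $Y$, there are functions $\psi_n\in H^1(M)$ with
\[
\|a_n\psi_n\|_p\leq1\,,\qquad Q(\psi_n)\leq Q(\psi_n)+P_{\be(s_n)}(\psi_n)\leq-Y(q_{\be(s_n)})+\tfrac1n\,.
\]
Since $a_n\geq1$, we have $\|\psi_n\|_p\leq1$, and the sequence is bounded in $H^1(M)$. After passing to a subsequence, it converges weakly in $H^1(M)$, strongly in $L^2(M)$ and almost everywhere to a function $\psi$ with $\|\psi\|_p\leq1$.

At every point outside $\overline{U^0}\cup Z$ we have $a_n\to\infty$. Fatou's lemma then shows that $\psi=0$ almost everywhere outside $U^0$, so $\psi\in H^1_0(U^0)$. Along the subsequence,
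\[
\limsup_{n\to\infty}Y(q_{\be(s_n)})\leq-\liminf_{n\to\infty}Q(\psi_n)\leq-Q(\psi)\leq Y(q;U^0)\,.
\]
As the sequence $s_n$ was arbitrary, the lemma follows.

\section{Proof of Theorem~\ref{T.sharp} and Corollary~\ref{C.sphere}}
\label{S.sharp}

We use two standard tools from the theory of conformal eigenvalue bounds~\cite{He,LY,EI}. The first is Hersch's lemma: for any nonzero finite measure $\sigma$ on $\SS^d\subset\RR^{d+1}$ without atoms, there is a conformal diffeomorphism $T$ of $\SS^d$ with $\int T\,d\sigma=0$. The second combines H\"older's inequality with the conformal invariance of the $d$-energy: if $g\in[g_0]$ and $f$ is a Lipschitz function or map on an open set $A\subset M$, then
\begin{equation}\label{holder}
\int_A|df|_g^2\,dV_g\leq\Big(\int_A|df|_{g_0}^d\,dV_{g_0}\Big)^{2/d}\,|A|_g^{1-2/d}\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{T.sharp}]
For small $r$ it is clear that $\Si_r$ is dividing and that $\nu(\Si_r)=k+1$. Let $\de>0$ be a small constant, to be fixed at the end in terms of $\la$, $k$ and $d$. Denote by $B(z,r)$ the geodesic balls of $g_0$.

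Choose $r_2$ so small that the balls $B_j:=B(z_j,r_2)$ have disjoint closures and that, in normal coordinates on each of them,
\[
(1+\de)^{-1}dx^2\leq g_0\leq(1+\de)\,dx^2\,.
\]
Using logarithmic cutoffs, whose $d$-energy can be made arbitrarily small, we can find radii $r_0<r_1<r_2$ and Lipschitz functions $\chi_j,\xi:M\to[0,1]$ with $d$-energy at most $\de^d$ such that:
\begin{itemize}
\item $\chi_j$ is compactly supported in $B_j$ and equals $1$ on $B_j':=B(z_j,r_1)$.
\item $\xi$ vanishes on the balls $B(z_j,r_0)$ and equals $1$ outside $\bigcup_jB_j'$.
\end{itemize}

Let $r<r_0$. Suppose that $g\in[g_0]$ has unit volume, that $\La:=\la_k(g)\geq\la$, and that an eigenfunction with eigenvalue $\La$ has nodal set $\Si_r$. In what follows, Dirichlet eigenvalues refer to $g$. The first Dirichlet eigenvalue of each nodal domain is $\La$. Testing with $\xi$ in the exterior nodal domain and using~\eqref{holder}, we get
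\[
\Big|M\backslash\bigcup_jB_j'\Big|_g\leq\int_M\xi^2\,dV_g\leq\frac{\de^2}\la\,.
\]
After relabeling the points, we can therefore assume that
\begin{equation}\label{mass}
m:=|B_1'|_g\geq m_\de:=\frac{1-\de^2/\la}k\,,\qquad|B_1|_g\leq m+\frac{\de^2}\la\,.
\end{equation}

Each ball $B_j$ contains the closure of the nodal domain $B(z_j,r)$, so its first Dirichlet eigenvalue is strictly smaller than $\La$. It follows that the second Dirichlet eigenvalue of $B_1$ is at least $\La$. Otherwise, two Dirichlet eigenfunctions of $B_1$ and one of each of the other balls would span a space of dimension $k+1$ on which the Rayleigh quotient is smaller than $\La$, and this would give $\la_k(g)<\La$.

Let $e>0$ be the first Dirichlet eigenfunction of $B_1$. We map $B_1$ into $\SS^d$ using normal coordinates and the inverse stereographic projection, and apply Hersch's lemma to the image of the measure $\chi_1e\,dV_g$. This gives a map $F:B_1\to\SS^d$, injective and conformal with respect to $dx^2$, such that
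\[
\int_{B_1}\chi_1F\,e\,dV_g=0\,,\qquad\int_{B_1}|dF|_{g_0}^d\,dV_{g_0}\leq(1+\de)^d\,d^{d/2}\om_d\,.
\]
The $d+1$ components of $\chi_1F$ are thus test functions for the second Dirichlet eigenvalue of $B_1$. Summing over them and using that $|F|=1$, we infer from~\eqref{holder} and~\eqref{mass} that
\begin{align*}
\la m\leq\La\int_{B_1}\chi_1^2\,dV_g&\leq\int_{B_1}\big(\chi_1^2|dF|_g^2+|d\chi_1|_g^2\big)\,dV_g\\
&\leq(1+\de)^2K_d\Big(m+\frac{\de^2}\la\Big)^{1-2/d}+\de^2\,.
\end{align*}
The last expression divided by $m$ is a decreasing function of $m$, so
\[
\la\leq\frac{(1+\de)^2K_d\,(m_\de+\de^2/\la)^{1-2/d}+\de^2}{m_\de}\,.
\]
As $\de\to0$, the right hand side tends to $K_dk^{2/d}<\la$. For small enough $\de$ this is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C.sphere}]
For $\la<K_d$ the statement is contained in Theorem~\ref{T.main}. The remaining values are covered by the classical argument of~\cite{He,EI}. Let $g\in[g_0]$ have unit volume, and take a conformal diffeomorphism $T$ of $\SS^d$ with $\int T\,dV_g=0$. Testing with the components of $T$ and using~\eqref{holder}, we get
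\[
\la_1(g)\leq\int_{\SS^d}|dT|_g^2\,dV_g\leq K_d\,.
\]
Equality in~\eqref{holder} forces $|dT|_g$ to be constant. Hence $\la_1(g)=K_d$ only if $g$ is a constant multiple of $T^*g_0$, and then the nodal set of any first eigenfunction is a round hypersphere. Conversely, every round hypersphere is the preimage of an equator under a conformal diffeomorphism $T$, so it is the nodal set of a first eigenfunction of $T^*g_0$.
\end{proof}

\begin{thebibliography}{99}\frenchspacing

\bibitem{ADLT}
A. Agrachev, N. Da Ponte, A. Lerario, M. Testa, Flexibility of Laplace--Beltrami eigenfunctions under metric variation, arXiv:2611.03568.

\bibitem{Ar}
N. Aronszajn, A unique continuation theorem for solutions of elliptic partial differential equations or inequalities of second order, J. Math. Pures Appl. 36 (1957) 235--249.

\bibitem{CGJP}
Y. Canzani, R. Gover, D. Jakobson, R. Ponge, Conformal invariants from nodal sets. I. Negative eigenvalues and curvature prescription, Int. Math. Res. Not. (2014), arXiv:1208.3040.

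\bibitem{CE}
B. Colbois, A. El Soufi, Extremal eigenvalues of the Laplacian in a conformal class of metrics: the ``conformal spectrum'', Ann. Global Anal. Geom. 24 (2003) 337--349.

\bibitem{CdV}
Y. Colin de Verdi\`ere, Sur la multiplicit\'e de la premi\`ere valeur propre non nulle du laplacien, Comment. Math. Helv. 61 (1986) 254--270.

\bibitem{EI}
A. El Soufi, S. Ilias, Immersions minimales, premi\`ere valeur propre du laplacien et volume conforme, Math. Ann. 275 (1986) 257--267.

\bibitem{EP}
A. Enciso, D. Peralta-Salas, Eigenfunctions with prescribed nodal sets, J. Differential Geom. 101 (2015) 197--211.

\bibitem{EPS}
A. Enciso, D. Peralta-Salas, S. Steinerberger, Prescribing the nodal set of the first eigenfunction in each conformal class, Int. Math. Res. Not. (2017), arXiv:1503.05105.

\bibitem{GT}
D. Gilbarg, N.S. Trudinger, {\it Elliptic partial differential equations of second order}, Springer, Berlin, 2001.

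\bibitem{HS}
R. Hardt, L. Simon, Nodal sets for solutions of elliptic equations, J. Differential Geom. 30 (1989) 505--522.

\bibitem{He}
J. Hersch, Quatre propri\'et\'es isop\'erim\'etriques de membranes sph\'eriques homog\`enes, C. R. Acad. Sci. Paris S\'er. A--B 270 (1970) A1645--A1648.

\bibitem{Kom}
R. Komendarczyk, On the contact geometry of nodal sets, Trans. Amer. Math. Soc. 358 (2006) 2399--2413.

\bibitem{Ko}
N. Korevaar, Upper bounds for eigenvalues of conformal metrics, J. Differential Geom. 37 (1993) 73--93.

\bibitem{Kr}
Y. Krauz, Constructing Riemannian metrics with prescribed nodal sets for Laplacian eigenfunctions, arXiv:2501.06352.

\bibitem{LY}
P. Li, S.T. Yau, A new conformal invariant and its applications to the Willmore conjecture and the first eigenvalue of compact surfaces, Invent. Math. 69 (1982) 269--291.

\bibitem{Li}
S.T. Lisi, Dividing sets as nodal sets of an eigenfunction of the Laplacian, Algebr. Geom. Topol. 11 (2011) 1435--1443.

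\bibitem{Pe}
R. Petrides, On a rigidity result for the first conformal eigenvalue of the Laplacian, J. Spectr. Theory 5 (2015), arXiv:1310.4698.

\bibitem{Tr}
N.S. Trudinger, Remarks concerning the conformal deformation of Riemannian structures on compact manifolds, Ann. Scuola Norm. Sup. Pisa 22 (1968) 265--274.

\end{thebibliography}

\end{document}
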